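\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sff}{\mathsf{f}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
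\title{Splitting of separatrices in and below the singular case\\ for the pendulum with a fast meromorphic perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the pendulum $\ddot x=\sin x+\mu\eps^\eta\sin x\,(1+\al\sin x)^{-2}\sin(t/\eps)$. Guardia and Seara proved that the Melnikov function gives the splitting of its separatrix when $\eps^{\eta-1}(\eps+\sqrt\al)$ is small, which for fixed $\al$ means $\eta>1$. We remove this hypothesis. We obtain asymptotic formulas for all $\eta\ge0$, all $\mu$ and all $\al\in[0,\al_0]$, $\al_0<1$, and for all $\eta>-1$ when $\al$ is fixed. For $\eta<1$ the splitting exceeds the Melnikov prediction by an exponentially large factor. Its exponent comes from a singularity of the averaged separatrix, and its coefficient from a universal Stokes constant, which we prove to be nonzero without computer assistance. The same method gives the splitting of the Kapitza pendulum for all amplitudes below the stabilization threshold.
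\end{abstract}

\section{Introduction}

If an analytic Hamiltonian system of one degree of freedom is forced with amplitude $\mu\eps^\eta$ and period $2\pi\eps$, its separatrices break by an exponentially small amount. The way to compute this amount depends on the position of $\eta$ relative to a critical exponent $\eta^*$. In the \emph{regular case} $\eta>\eta^*$ the Melnikov function gives the first order (see for instance \cite{DS92}). In the \emph{singular case} $\eta=\eta^*$ its coefficient has to be replaced by the Stokes constant of an \emph{inner equation}, an idea due to Lazutkin \cite{Laz84} (see \cite{Gel97,Tre97,OSS03,Bal06}). For algebraic and trigonometric polynomial systems both cases were settled in \cite{BFGS12}, where the range $0\le\eta<\eta^*$ is left open. In \cite{GOS10} there are upper bounds and heuristic arguments below the singular case for the pendulum with additive forcing. We do not know of a previous proof of an asymptotic formula below the singular case.

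A formula with a Stokes constant proves that the separatrix splits only if the constant is not zero. When the inner equation has no small parameter this is a separate problem, which in \cite{BCGS,BCGG} was solved with computer assistance.

In this paper we deal with both questions for the model of Guardia and Seara \cite{GuS},
\begin{equation}\label{eq:model}
\ddot x=\sin x+A\,g(x)\sin\frac t\eps,\qquad g(x)=\frac{\sin x}{(1+\al\sin x)^2},\qquad A=\mu\eps^\eta,
\end{equation}
where $0\le\al\le\al_0<1$. Shifting time by half a period, we can assume $A>0$. The main theorem of \cite{GuS} states that the Melnikov prediction is correct if $\eps^{\eta-1}(\eps+\sqrt\al)$ is small enough. The appendix of that paper proposes inner equations for the singular case and conjectures that they give the splitting. For $\al=0$, the singular case $\eta=0$ is covered by \cite{Tre97,BFGS12}.

We obtain asymptotic formulas with no smallness hypothesis. For fixed $\al\in(0,1)$ they say the following.
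\begin{itemize}
\item If $\eta=1$, the Melnikov coefficient is replaced by an entire function of $\mu$, given by the inner equation proposed in \cite{GuS}. It vanishes for at most finitely many $\mu>0$.
\item If $-1<\eta<1$, the invariant manifolds intersect transversally for every $\mu\ne0$. For example, for $\eta=0$ the maximal distance between them is asymptotic to
\[
|\chi_\infty|\left(\frac{\mu}{\al(1-\al^2)\,\eps}\right)^{2/3}\exp\left(-\frac{\arccos\sqrt\al}{\eps}+K_\al\sqrt{\frac\mu\eps}+\frac{\mu}{4\sqrt2}\right),
\]
where $K_\al>0$ is explicit and $\chi_\infty\neq0$ is an absolute constant.
\end{itemize}
For $\eta<-1$ the averaged potential becomes unbounded as $\eps\to0$, and the averaged system has no orbit from $0$ to $2\pi$. Our formulas also cover every dependence of $\al\in[0,\al_0]$ on $\eps$ when $\eta\geq0$, and the Kapitza pendulum, that is, $\al=0$ and $\eta=-1$.

The proofs build on several earlier ideas. We describe the manifolds as graphs whose difference satisfies a linear equation, as in \cite{Sau01,LMS03,GuS}. The use of an averaged separatrix below the singular case is suggested in \cite{GOS10}. Positivity of a Borel transform was used by Gelfreich and Sauzin \cite{GeS01} to show that the splitting constant of the H\'enon map is not zero. Recently Gulkanov \cite{Gul26} used it, in the second order form of the inner equation of the pendulum, to bound from below the response of a Stokes constant to a change of the forcing. Our argument for equation (III) below is close to his. For equations (II) and (IV), which arise below the singular case, there is no expansion in the amplitude and one term has the wrong sign, so a further argument is needed.

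Section \ref{sec:results} contains the statements. In Section \ref{sec:proof} we prove the asymptotic formulas, and in Section \ref{sec:pos} we prove that the Stokes constants do not vanish.

\section{The inner equations and the size of the splitting}\label{sec:results}

Put $\theta=t/\eps$, $\tau=\theta-\pi/2$ and $\de=\eps A$. In the time $\tau$, equation \eqref{eq:model} has the form
\begin{equation}\label{eq:gen}
x''=F(x)+G(x)\cos\tau,
\end{equation}
with $F=\eps^2\sin x$ and $G=\eps^2Ag$. The \emph{averaged equation} of \eqref{eq:gen} is
\begin{equation}\label{eq:av}
\bar x''=F(\bar x)-\tfrac12G(\bar x)G'(\bar x).
\end{equation}
In the original time scale, the \emph{averaged separatrix} of \eqref{eq:model} is the solution of
\[
\Big(\frac{d\bar x}{du}\Big)^2=4\sin^2\frac{\bar x}2-\frac{\de^2}2g(\bar x)^2,\qquad \bar x(0)=\pi,\quad \frac{d\bar x}{du}(0)=2.
\]
For $\de=0$ it is $x_0(u)=4\arctan e^u$, with velocity $y_0(u)=2/\cosh u$.

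In all the ranges considered below, $x=0\pmod{2\pi}$ is a hyperbolic periodic orbit. The unstable manifold of $x=0$ and the stable manifold of $x=2\pi$ first cross $x=\pi$ with velocities $\dot x=y^u(\theta)$ and $\dot x=y^s(\theta)$. We study
\[
d(\theta)=y^s(\theta)-y^u(\theta).
\]
Its simple zeros are transversal homoclinic orbits.

\subsection{The inner equations}

We need four equations of the form \eqref{eq:gen}. Each comes with a solution of its averaged equation, which is a function of a complex time $z$. We write $r=iz$.
\[
\begin{array}{llll}
\text{(I)}&Y''=\ell\,Y^{-2}\cos\tau,&\bar Y=r+\OO(r^{-3}),&\chi(\ell);\\[2pt]
\text{(II)}&Y''=Y^{-2}\cos\tau,&\bar Y=(3r/\sqrt2)^{1/3},&\chi_\infty;\\[2pt]
\text{(III)}&W''=-e^W\big(1+A(1-iae^W)^{-2}\cos\tau\big),\ &\bar W=\ln(2/r^2)+\OO(r^{-2}),\ &\chi_0(A,a);\\[2pt]
\text{(IV)}&W''=-e^W\cos\tau,&\bar W=\ln(\sqrt2/r),&\chi_K.
\end{array}
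\]
Each equation has two invariant graphs, asymptotic to the averaged solution as $\Re z\to\pm\infty$. Their difference behaves like $\Theta e^{i(\tau-z)}$ as $\Im z\to-\infty$; see Theorem \ref{th:diff} for the precise definition of $\Theta$. The last column gives a name to the \emph{Stokes constant} $i\Theta$. Let
\[
\kappa_0=\int_0^\infty\Big(1-\frac{s^2}{\sqrt{1+s^4}}\Big)ds=\frac{\Gamma(3/4)^2}{\sqrt\pi},\qquad \kappa=2^{-1/4}\kappa_0 .
\]

\begin{theorem}\label{th:stokes}
The Stokes constants have the following properties.
\begin{enumerate}
\item The functions $\chi$ and $\chi_0$ are entire, and odd in $\ell$ and in $A$ respectively. Moreover,
\[
\chi(\ell)=\pi\ell+\OO(\ell^3),\qquad \chi_0(A,a)=2\pi A\,\frac{\sin\sqrt{-2ia}}{\sqrt{-2ia}}+\OO(A^3).
\]
\item As $\ell\to\infty$ in any sector $|\arg\ell|\le\theta_0<\pi/2$, we have $\chi(\ell)=\ell^{2/3}e^{\kappa\sqrt\ell}(\chi_\infty+o(1))$.
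\item We have $\chi_\infty\ne0$, $\chi_K\neq0$, $\chi(\ell)\ne0$ for $\ell>0$, and $\chi_0(A,0)\neq0$ for $A>0$.
\end{enumerate}
In particular, $\chi$ has finitely many zeros in each of these sectors.
\end{theorem}

\subsection{The asymptotic formulas}

Let $\al=\cos\phi$ with $\phi\in(0,\pi/2)$. The unperturbed separatrix reaches a pole $x_*$ of $g$ at the time $\rho_-$ given by $\sinh\rho_-=e^{i\phi}$. One has
\[
\rho_-=\operatorname{arcsinh}\sqrt\al+i\arccos\sqrt\al,\qquad y_*:=y_0(\rho_-)=\sqrt{2/\al}\;e^{-i\phi/2},
\]
and, uniformly for $\al\le\al_0$ and $\xi$ small,
\begin{equation}\label{eq:pole}
g(x_*+\xi)=g_*\,\xi^{-2}(1+\OO(\xi)),\qquad g_*=\frac1{\al(1-\al^2)}.
\end{equation}
The strength of the perturbation near this pole is measured by
\[
\ell=\frac{Ag_*}{i\eps y_*^3}=\frac{A\sqrt\al}{2\sqrt2\,(1-\al^2)\,\eps}\,e^{i(3\phi-\pi)/2}.
\]
Note that $|\arg\ell|\le\theta_0(\al_0)<\pi/2$, and that $\eps^2\ell$ depends only on $\de$ and $\al$.

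\begin{proposition}\label{prop:rho}
Given $\al_0\in(0,1)$, there is $\de_0>0$ such that for $0<\al\le\al_0$ and $0<\de\le\de_0\sqrt\al$ the averaged separatrix has a unique singularity $\rho$ closest to the real axis in the upper half-plane. It satisfies $\rho=\rho_--i\kappa\eps\sqrt\ell+\OO(\de)$. For fixed $\al$,
\begin{equation}\label{eq:imrho}
\Im\rho=\arccos\sqrt\al-K_\al\sqrt\de-\frac{\de}{4\sqrt2}+\OO(\de^{3/2}),\qquad K_\al=\frac{\kappa_0\,\al^{1/4}}{2\sqrt{1-\al^2}}\cos\frac{3\phi-\pi}4 .
\end{equation}
\end{proposition}

In the next two theorems the error terms are uniform in $\theta$ and can be differentiated with respect to $\theta$.

\begin{theorem}\label{th:main}
As $\eps/\sqrt\al\to0$, uniformly for $0<\al\le\al_0$ and $0<\eps A\le\de_0\sqrt\al$,
\[
d(\theta)=\Re\Big(y_*^2\,\chi(\ell)\,e^{-\kappa\sqrt\ell}\,e^{i\rho/\eps}\,e^{i\theta}\Big)+o\Big(|y_*|^2\min\{|\ell|,|\ell|^{2/3}\}\,e^{-\Im\rho/\eps}\Big).
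\]
\end{theorem}

\begin{theorem}\label{th:wide}
For very wide strips of analyticity the following holds.
\begin{enumerate}
\item As $\eps\to0$, uniformly for bounded $a=\al/\eps^2\ge0$ and bounded $A>0$,
\[
d(\theta)=\eps^{-2}e^{-\pi/(2\eps)}\Big(\Re\big(\chi_0(A,a)e^{i\theta}\big)+o(A)\Big).
\]
\item Let $\al=0$, $\de_1<\sqrt2$ and $\gamma=\sqrt{1-\de^2/2}$. As $A\to\infty$, uniformly for $\de=\eps A\le\de_1$,
\[
d(\theta)=\eps^{-2}\exp\Big(-\frac{\arcsin\gamma}{\gamma\,\eps}\Big)\Big(\Re\big(\chi_Ke^{i\theta}\big)+o(1)\Big).
\]
\end{enumerate}
\end{theorem}

The value $\de=\sqrt2$ is the Kapitza threshold, at which the upper equilibrium of the averaged system becomes stable.

If $A$ is bounded, any sequence of parameters with $\eps\to0$ and $\al\le\al_0$ has a subsequence along which $\al/\eps^2$ either tends to infinity or stays bounded. Therefore Theorem \ref{th:main} and the first part of Theorem \ref{th:wide} cover the whole range $\eta\ge0$, $|\mu|\le\mu_0$, $0\le\al\le\al_0$. For fixed $\al$, Theorems \ref{th:stokes} and \ref{th:main} and Proposition \ref{prop:rho} give the following.

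\begin{corollary}\label{cor}
Fix $\al\in(0,1)$, $\mu>0$ and $\eta$, and let $\eps\to0$.
\begin{enumerate}
\item If $\eta>1$, then $\max|d|\sim\dfrac{\pi\mu\eps^{\eta-1}}{\sqrt{2\al}\,(1-\al^2)}\,e^{-\Im\rho_-/\eps}$, which is the Melnikov prediction.
\item If $\eta=1$, then $\ell$ does not depend on $\eps$, and $\max|d|=\big(\frac2\al|\chi(\ell)|+o(1)\big)e^{-\Im\rho_-/\eps}$. Only finitely many pairs $(\al,\mu)$ with $\al\le\al_0$ have $\chi(\ell)=0$, and none of them has $\al=1/2$.
\item If $-1<\eta<1$, or if $\eta=-1$ and $\mu\le\de_0\sqrt\al$, then
\[
\max|d|\sim|\chi_\infty|\,\big(g_*\mu\eps^{\eta-1}\big)^{2/3}e^{-\Im\rho/\eps}.
\]
For $\eta>-1/3$ the error term in \eqref{eq:imrho} can be dropped in this formula.
\end{enumerate}
Except for the pairs with $\chi(\ell)=0$ in the second statement, $d$ has exactly two zeros in each period for small $\eps$, and both are simple.
\end{corollary}

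\begin{remark}
In the same way, let $\al=C\eps^\lambda$ with $\lambda>0$, and let $\eta\geq0$. Then the manifolds are transversal for every $\mu\ne0$ and small $\eps$, with two possible exceptions. If $\lambda<2$ and $\eta=1-\lambda/2$, finitely many $\mu$ may have to be excluded. If $\lambda=2$ and $\eta=0$, a discrete set may have to be excluded.

We have not been able to show that these exceptional sets are empty. For $\chi$, this would follow if all its zeros were purely imaginary. Our errors are $o(1)$, whereas in the regular case \cite{GuS} gives explicit rates. We do not treat $\al\to1$, quasiperiodic forcing, or $\eta=-1$ with $\al>0$ and $\mu>\de_0\sqrt\al$.
\end{remark}

\section{Proof of Theorems \ref{th:main} and \ref{th:wide}}\label{sec:proof}

We treat equation \eqref{eq:model} and the inner equations at the same time, by means of estimates which are uniform in a class of problems containing all of them. Matching then reduces to a compactness argument. We first state these estimates and deduce the theorems. The proofs of the estimates are deferred to Sections \ref{sec:man}--\ref{sec:geo}.

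\subsection{The invariant manifolds and their difference}\label{sec:scheme}

From now on the original time does not appear. Given $T\in(0,\infty]$ and a small angle $\beta>0$, we write
\[
t=t(z)=\min\{-\Im z,\ \Im z+2T\},\qquad \zz=\min\{|z|,\ |z+2iT|,\ T\},
\]
and we define the domains
\[
\DD^u_R=\{t>R+\tan\beta\,\Re z\},\quad \DD^s_R=\{t>R-\tan\beta\,\Re z\},\quad \DD=\{t>M-\tan2\beta\,|\Re z|\}.
\]
A \emph{problem} consists of meromorphic functions $F,G$ and a solution $\bar x(z)$ of \eqref{eq:av}. We call it \emph{admissible}, with constants $\beta,M$ and size $\nu\in(0,1]$, if $\bar x$ is analytic in $\DD$, it avoids the poles of $F$ and $G$, and $p=d\bar x/dz$ has no zeros and satisfies:
\begin{enumerate}
\item[(H1)] $M^{-1}\le|p(z')/p(z)|\le M$ for $z,z'\in\DD$ with $|z-z'|\le\zz/M$.
\item[(H2)] $|G(\bar x)|\le M\nu|p|$ in $\DD$.
\item[(H3)] For $s\ge0$, $|p(z-s)|\le Me^{-s/(MT)}|p(z)|$ if $z\in\DD^u_M$, and the same holds for $p(z+s)$ if $z\in\DD_M^s$.
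\item[(H4)] Either $T=\infty$ and $p$ is bounded, or the problem is \eqref{eq:model} with its averaged separatrix, written in the variable $z=(u-\rho)/\eps$, with $T=\Im\rho/\eps$.
\end{enumerate}
In (H4) the point $\rho$ is specified in Proposition \ref{prop:adm}, and the real $u$-axis is the line $\Im z=-T$. Equations (I)--(IV), with $T=\infty$ and $M$ large, are clearly admissible, uniformly for bounded $\ell,A,a$.

The constants $c,C$ depend only on $\beta$ and $M$. The number $R$ is large in terms of $\beta$ and $M$, and $T$ is large in terms of $R$. We write $D=\pa_z+\pa_\tau$.

\begin{lemma}\label{lem:ref}
There is a trigonometric polynomial $\wt x(z,\tau)$ in $\tau$ such that, for $z\in\DD^u_R\cup\DD^s_R$ and $|\Im\tau|\le2$,
\[
\wt x=\bar x-G(\bar x)\cos\tau+\OO(\nu p/\zz),\qquad \wt x_z=p\,(1+\OO(1/\zz)),
\]
\[
\EE:=D^2\wt x-F(\wt x)-G(\wt x)\cos\tau=\OO(\nu p/\zz^3).
\]
\end{lemma}

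We use the coordinates $(z,h)$ defined by $x=\wt x(z,\tau)$ and $x'=D\wt x+h/\wt x_z$. With $n=1/(2\wt x_z^2)$ and $E=\EE\,\wt x_z$, equation \eqref{eq:gen} becomes $z'=1+2nh$, $h'=-n_zh^2-E$. So the graph of $h(z,\tau)$ is invariant if and only if
\begin{equation}\label{eq:inv}
Dh+\pa_z(nh^2)+E=0 .
\end{equation}
For $f=\sum f^{[k]}(z)e^{ik\tau}$ and a positive weight $w(z)$, let
\[
\|f\|_w=\sum_ke^{|k|}\sup_z\frac{|f^{[k]}|}w .
\]
Then $\|f_1f_2\|_{w_1w_2}\le\|f_1\|_{w_1}\|f_2\|_{w_2}$. We put $\omega=|p|^2/\zz^2$.

\begin{theorem}\label{th:man}
For $*=u,s$, equation \eqref{eq:inv} has a unique analytic solution $h^*$ in $\DD^*_R$ with $\|h^*\|_\omega<\infty$. It satisfies $\|h^*\|_\omega\le C\nu$.
\end{theorem}

If $T<\infty$, uniqueness shows that $h^*$ is real on the real $u$-axis. There $z'=1+\OO(T^{-2})$ along the graphs, so their orbits tend to $x=0$ in the past and to $x=2\pi$ in the future respectively. Hence the graphs are the unstable and the stable manifolds.

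Let $\Delta=h^s-h^u$, $\RRR=\DD^u_{2R}\cap\DD^s_{2R}$ and $P=\nu|p(-2iM)|^2$.

\begin{theorem}\label{th:diff}
There is a number $\Theta$ with the following properties.
\begin{enumerate}
\item $|e^{iz}\Delta^{[1]}(z)-\Theta|\le CP/t$ for $z\in\RRR$ with $\Im z\ge-T-1$.
\item If $T<\infty$, then for $z\in\RRR$, $|\Im z+T|\le1$ and $|\Im\tau|\le1$,
\[
\Delta=\Theta e^{i(\tau-z)}+\overline\Theta e^{-2T}e^{-i(\tau-z)}+\OO(Pe^{-T}/T).
\]
\item If $T=\infty$ and $\Theta=0$, then $\|\Delta\|_{e^{-t}t^{-N}}<\infty$ in $\RRR$ for every $N$.
\end{enumerate}
\end{theorem}

For $T=\infty$ the first statement defines $\Theta$. It does not depend on $\beta$, $M$ or $R$. If $z=z'+\zeta$, the constant in the variable $z'$ is $e^{-i\zeta}\Theta$. If $x=\mathrm{const}+LX$, the constant in the variable $X$ is $L^{-2}\Theta$.

\begin{proposition}\label{prop:comp}
Consider two sequences of admissible problems with the same $\beta,M$, the same sizes $\nu_j$, and $T_j,T_j'\to\infty$ (the value $\infty$ is allowed). Assume that, after affine changes of $x$, the triples $(\bar x_j,F_j,G_j/\nu_j)$ of both sequences converge locally uniformly to the same limit, with nonconstant first component. Then, in these variables, $(\Theta_j-\Theta_j')/\nu_j\to0$.
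\end{proposition}

It remains to place \eqref{eq:model} in this framework. For $\ell\neq0$ with $|\arg\ell|\le\theta_0$, we call $(\mathrm I')$ the problem (I) with the origin of $z$ moved to $-i\kappa\sqrt\ell$, and we denote its averaged solution by $\bar Y_\ell$. Its constant is $\Theta=-i\chi(\ell)e^{-\kappa\sqrt\ell}$. Put $\Lambda=1$ if $|\ell|\le1$ and $\Lambda=\ell^{1/3}$ if $|\ell|>1$.

\begin{proposition}\label{prop:adm}
The following problems are admissible with uniform constants, and $\beta$ can be taken as small as we wish.
\begin{enumerate}
\item Problem $(\mathrm I')$, with $\nu=\min\{1,|\ell|\}$. Locally uniformly, $\bar Y_\ell\to r$ as $\ell\to0$, and $\ell^{-1/3}\bar Y_\ell\to(3r/\sqrt2)^{1/3}$ as $\ell\to\infty$.
\item Equation \eqref{eq:model} in the range of Theorem \ref{th:main}, with $\nu=\min\{1,|\ell|\}$. As $\eps/\sqrt\al\to0$, we have $\bar x=x_*-i\eps y_*\bar Y_\ell\,(1+o(1))$, locally uniformly in $z$.
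\item Equation \eqref{eq:model} in the first range of Theorem \ref{th:wide}, with $\rho=i\pi/2$ and $\nu=\min\{1,A\}$. If $e^{-ix}=-2\eps^{-2}e^W$, then $\bar W$ differs by $o(1)$ from the averaged solution of \textup{(III)}, locally uniformly in $z$.
\item Equation \eqref{eq:model} in the second range of Theorem \ref{th:wide}, with $\rho=i\gamma^{-1}\arcsin\gamma$ and $\nu=1$. If $e^{-ix}=-2(\eps\de)^{-1}e^W$, then $\bar W\to\ln(\sqrt2/r)$ locally uniformly in $z$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:wide}]
The point $u=0$ is $z_0=-\rho/\eps$, which lies well inside $\RRR$ if $\beta$ is small. There $G(\bar x)=0$ and $p=2\eps$. By Lemma \ref{lem:ref}, the section $x=\pi$ is given by $z=z_0+\OO(\eps)$. Since $d=\Delta/(\eps\wt x_z)$ on this section, Theorem \ref{th:diff} gives
\begin{equation}\label{eq:d}
d=\eps^{-2}\Re\big(-i\Theta\,e^{i\rho/\eps}e^{i\theta}\big)+\OO\big(\eps^{-1}Pe^{-\Im\rho/\eps}\big).
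\end{equation}
The error is analytic and satisfies the same bound for $|\Im\theta|\le1$, so it can be differentiated. To find $\Theta$, it is enough to show that every sequence of parameters has a subsequence along which the stated formula holds.

For Theorem \ref{th:main}, put $x=x_*+LX$ with $L=-i\eps y_*\Lambda$. If $|\ell|\le1$, then $|L|\le C\eps/\sqrt\al$. Otherwise $|L|^3=\eps\de g_*\le C\eps/\sqrt\al$. So $L\to0$. By \eqref{eq:pole} and $\sin x_*=-1/\al$, for bounded $X$ the new coefficients are
\[
F/L=\OO(\eps/\sqrt\al),\qquad G/L=\ell\Lambda^{-3}X^{-2}(1+o(1)).
\]
Take a subsequence along which $\ell/|\ell|$ converges and $|\ell|$ converges in $[0,\infty]$. By Proposition \ref{prop:adm}, this sequence of problems and the sequence $(\mathrm I')$, in the variable $X=Y/\Lambda$, have the same limit. Proposition \ref{prop:comp} yields
\[
\Theta=(-i\eps y_*)^2\big(-i\chi(\ell)e^{-\kappa\sqrt\ell}+o(\nu|\Lambda|^2)\big).
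\]
As $P\le C\nu|L|^2$ and $\nu|\Lambda|^2=\min\{|\ell|,|\ell|^{2/3}\}$, formula \eqref{eq:d} proves the theorem.

For Theorem \ref{th:wide}, the changes of Proposition \ref{prop:adm} have the form $x=\mathrm{const}+iW$. In the first case $\eps^2\sin x=-ie^W+\OO(\eps^4e^{-W})$, so the limit is (III) along a subsequence on which $(A,a)$ converges. In the second case $\eps\de\sin x=-ie^W+\OO(\eps^2\de^2e^{-W})$ and $F=G/A\to0$, so the limit is (IV). Hence $\Theta=i\chi_0(A,a)+o(A)$ and $\Theta=i\chi_K+o(1)$ respectively, and we apply \eqref{eq:d}.
\end{proof}

\begin{proof}[Proof of statements 1 and 2 of Theorem \ref{th:stokes}]
For bounded parameters, $h^u$ and $h^s$ are uniform limits of iterations which depend analytically on the parameters (Section \ref{sec:man}). The limit defining $\Theta$ is also uniform. So $\chi$ and $\chi_0$ are entire. The change $\tau\mapsto\tau+\pi$ shows that they are odd.

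Let $\xi=\wt x-\bar x$. To first order in $G$ we have $E=D(pD\xi-p_z\xi)-pG\cos\tau$, and therefore
\[
\Delta=\int_\RR E(z+s,\tau+s)\,ds=-\int_\RR\Psi'(z+s)\cos(\tau+s)\,ds,\qquad \Psi'=p\,G(\bar x).
\]
Here $\Psi=i\ell/z$ for (I), and $\Psi=2A/(z^2+2ia)$ for (III). Hence $\Theta=-\pi\sum\operatorname{Res}(\Psi e^{iz})$ to first order, which gives statement 1. Statement 2 is Proposition \ref{prop:comp} applied to (II) and to $(\mathrm I')$ in the variable $\ell^{-1/3}Y$.
\end{proof}

\subsection{The invariant manifolds: proofs of Lemma \ref{lem:ref} and Theorem \ref{th:man}}\label{sec:man}

\begin{proof}[Proof of Lemma \ref{lem:ref}]
For $z\in\DD_R^u\cup\DD_R^s$, the disc with centre $z$ and radius $c\zz$ lies in $\DD$. By (H1) and Cauchy estimates we can choose $c$ so that $|p(z')-p(z)|\le|p(z)|/2$ in this disc. Then $\bar x$ maps it univalently onto a set containing the disc with centre $\bar x(z)$ and radius $c|p|\zz/2$. By (H2), the identity $F=p_z+\frac12GG'$ and Cauchy estimates, in a concentric disc of comparable radius we have
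\begin{equation}\label{eq:FG}
p^jG^{(j)}=\OO(\nu p\,\zz^{-j}),\qquad p^jF^{(j)}=\OO(p\,\zz^{-j-1}),\qquad j\le3 .
\end{equation}
Below, $F$, $G$ and their derivatives are evaluated at $\bar x$ unless another argument is shown. Let $\wt x=\bar x+\xi_1+\xi_2+\xi_3$, where
\[
\xi_1=-G\cos\tau,\qquad \xi_2=2pG'\sin\tau+\tfrac18GG'\cos2\tau,
\]
and $\xi_3$ is the solution with zero mean of
\[
\pa_\tau^2\xi_3=-2\pa_z\pa_\tau\xi_2-\pa_z^2\xi_1+F'\xi_1+\big(G'\xi_2+\tfrac12G''\xi_1^2\big)\cos\tau .
\]
The right-hand side has zero mean, so $\xi_3$ exists. By \eqref{eq:FG}, $\xi_j=\OO(\nu p\zz^{1-j})$, and each derivative in $z$ gains a factor $1/\zz$. Using \eqref{eq:av}, we obtain
\begin{multline}\label{eq:E}
\EE=\pa_z^2(\xi_2+\xi_3)+2\pa_z\pa_\tau\xi_3-\big[F(\wt x)-F-F'\xi_1\big]\\
-\big[G(\wt x)-G-G'(\xi_1+\xi_2)-\tfrac12G''\xi_1^2\big]\cos\tau .
\end{multline}
By Taylor's formula and \eqref{eq:FG}, each of these terms is $\OO(\nu p/\zz^3)$.
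\end{proof}

\begin{proof}[Proof of Theorem \ref{th:man}]
We deal with $h^u$; the stable case is symmetric. In this proof $C$ does not depend on $R$. By Lemma \ref{lem:ref}, $\|E\|_{\omega/\zz}\le C\nu$ and $\|n\|_{|p|^{-2}}\le C$. Let
\[
\GG f(z,\tau)=\int_{-\infty}^0f(z+s,\tau+s)\,ds .
\]
For $z\in\DD^u_R$ and $s\ge0$ we have $|z-s|\ge c(|z|+s)$, and the same holds with $z+2iT$ in place of $z$. Together with (H3), this gives $\|\GG f\|_\omega\le C\|f\|_{\omega/\zz}$.

Next, let $w=\omega/\zz^2$. We have
\[
(\pa_z\GG f)^{[k]}(z)=f^{[k]}(z)-ik\int_{-\infty}^0e^{iks}f^{[k]}(z+s)\,ds .
\]
Applying (H1) repeatedly, $w(z+s)\le Ce^{C|s|/R}w(z)$ as long as the segment from $z$ to $z+s$ lies in $\DD^u_R$. This domain is invariant under translations by $-e^{\pm i\beta}\RR_+$. So for $k\neq0$ we can rotate the path of integration by the angle $\beta$, to the side where $|e^{iks}|=e^{-|ks|\sin\beta}$. For large $R$ this gives $\|\pa_z\GG f\|_w\le C\|f\|_w$.

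Since $\|nh_1h_2\|_w\le C\|h_1\|_\omega\|h_2\|_\omega$ and $w\le CR^{-2}\omega$, the map
\[
h\mapsto-\GG E-\pa_z\GG(nh^2)
\]
is a contraction of the ball $\|h\|_\omega\le R$, with constant $C/R$. Its fixed point solves \eqref{eq:inv} and has norm at most $C\nu$.

Any solution of \eqref{eq:inv} with finite norm is a fixed point, because a solution of $Df=0$ which tends to zero along horizontal rays is zero. After increasing $R$ it lies in the ball, which proves uniqueness. The same argument works, with a smaller angle of rotation, in the intersection of two domains with different $\beta$ or different origins. So $h^u$ does not depend on these choices.
\end{proof}

\subsection{The difference: proofs of Theorem \ref{th:diff} and Proposition \ref{prop:comp}}\label{sec:diff}

\begin{proof}[Proof of Theorem \ref{th:diff}]
Subtracting the two equations \eqref{eq:inv}, we get $D\Delta+\pa_z(\mathfrak a\Delta)=0$ with $\mathfrak a=n(h^s+h^u)$. Put $\Xi=(1+\mathfrak a)\Delta$ and $\mathfrak b=\mathfrak a/(1+\mathfrak a)$. In $\RRR$ we have $\|\mathfrak b\|_{t^{-2}}\le C$, $\Delta=\Xi-\mathfrak b\Xi$ and $D\Xi=\pa_\tau(\mathfrak b\Xi)$. That is,
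\begin{equation}\label{eq:modes}
\big(e^{ikz}\,\Xi^{[k]}\big)'=ik\,e^{ikz}(\mathfrak b\Xi)^{[k]} .
\end{equation}

We first show that the constant $\Xi^{[0]}$ is zero. If $T=\infty$, this holds because $\omega\to0$ as $\Im z\to-\infty$. If $T<\infty$, the mean of \eqref{eq:inv} shows that $\Xi^{[0]}$ is the integral of $E^{[0]}$ along the real $u$-axis. Now
\[
E^{[0]}=\pa_z\Big(\wt x_zD\wt x-\tfrac12(D\wt x)^2-\int_0^{\wt x}F-\cos\tau\int_0^{\wt x}G\Big)^{[0]} .
\]
The mean on the right tends to zero at both ends, because $p\to0$, $\wt x$ tends to $0$ or $2\pi$, and $\int_0^{2\pi}F=0$.

For $k>0$ we integrate \eqref{eq:modes} along the segment from the upper vertex $z_1=-2iR$ of $\RRR$ to $z$:
\[
\Xi^{[k]}(z)=e^{-ik(z-z_1)}\Xi^{[k]}(z_1)+ik\int_{z_1}^ze^{-ik(z-z')}(\mathfrak b\Xi)^{[k]}(z')\,dz' .
\]
For $k<0$ we start from the lower vertex or, if $T=\infty$, we integrate vertically from $-i\infty$. On these paths $|dz'|\le|d\Im z'|/\sin\beta$.

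Let $\varpi=e^{-t}+\epsilon$ with $\epsilon>0$, so that $\|\Xi\|_\varpi<\infty$. Since $\varpi(z')\le e^{|\Im(z-z')|}\varpi(z)$,
\begin{equation}\label{eq:kernel}
|k|\int e^{-|k\Im(z-z')|}\,\frac{\varpi(z')}{t(z')^2}\,|dz'|\le C\varpi(z)\times\begin{cases}R^{-1},&|k|=1,\\ t(z)^{-2},&|k|\ge2,\end{cases}
\end{equation}
with $C$ independent of $R$. If $T=\infty$, the second bound also holds for $k=-1$. The values at the vertices are bounded by Theorem \ref{th:man}. So $\|\Xi\|_\varpi\le C_RP+CR^{-1}\|\Xi\|_\varpi$. Fixing $R$ large and letting $\epsilon\to0$, we conclude that $\|\Xi\|_{e^{-t}}\le CP$.

By \eqref{eq:kernel}, the harmonics with $|k|\ge2$ contribute $\OO(Pe^{-t}t^{-2})$, and so does $\mathfrak b\Xi$. By \eqref{eq:modes}, $(e^{iz}\Xi^{[1]})'=\OO(P/t^2)$ for $\Im z\ge-T-1$. Define $\Theta$ as the value of $e^{iz}\Xi^{[1]}$ at $z=-iT$, or as its limit if $T=\infty$. Then statement 1 follows by integration. Statement 2 follows from it, because $\Delta$ is real on the real $u$-axis.

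Finally, let $T=\infty$ and $\Theta=0$, and suppose that $\|\Xi\|_{e^{-t}t^{-N}}<\infty$. For $k\ne1$, the estimate \eqref{eq:kernel} with this weight gains a factor $t^{-2}$. For $k=1$, integrating \eqref{eq:modes} from $-i\infty$ gains a factor $t^{-1}$. Statement 3 follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
We can assume that $\nu_j\to\nu\in[0,1]$. The expression \eqref{eq:E} is analytic with respect to a scalar factor in front of $G$, and vanishes with it. So, even if $\nu=0$, the functions $n_j$ and $E_j/\nu_j$ converge locally uniformly, to limits $n$ and $\hat E$ which are the same for both sequences.

By Theorem \ref{th:man} and Montel's theorem, the family $h_j^*/\nu_j$ is normal. Each of its limits solves $Dh+\nu\,\pa_z(nh^2)+\hat E=0$ and has finite norm. Such a solution is unique, by the proof of Theorem \ref{th:man}. Hence $(\Delta_j-\Delta'_j)/\nu_j\to0$ locally uniformly. The first statement of Theorem \ref{th:diff} now gives $\limsup|\Theta_j-\Theta_j'|/\nu_j\le C/t$ for every large $t$, with $C$ independent of $t$.
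\end{proof}

\subsection{The averaged separatrix: proofs of Propositions \ref{prop:rho} and \ref{prop:adm}}\label{sec:geo}

In this section the constants may depend on $\al_0$, on $\theta_0$, and on the bounds for $a$, $A$ and $\de$ in Theorem \ref{th:wide}.

\medskip\noindent\textbf{The inner problem.}
Outside the cross $\{\zeta^4\in[-1,0]\}$, consider the Schwarz--Christoffel map
\[
\zeta\mapsto\zeta+\int_\zeta^\infty\big(1-(1+s^{-4})^{-1/2}\big)\,ds .
\]
It commutes with multiplication by $i$. Following the boundary of the sector $|\arg\zeta|<\pi/4$, one sees that it maps the complement of the cross conformally onto the exterior of the square with vertices $\pm\kappa_0$, $\pm i\kappa_0$. The tips of the cross go to the midpoints of the sides. In this sector the map equals $\kappa_0+\zeta^3/3+\dots$ near $\zeta=0$.

Its inverse $\VV$ satisfies $\VV'^2=1+\VV^{-4}$, and $\VV(w)=w+\OO(w^{-3})$ at infinity. In any closed sector contained in $|\arg w|<3\pi/4$, neither $\VV(\kappa_0+w)$ nor its derivative vanishes for $w\neq0$, and
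\begin{equation}\label{eq:V}
|\VV(\kappa_0+w)|\asymp|w|+|w|^{1/3},\quad |\VV'(\kappa_0+w)|\asymp1+|w|^{-2/3},\quad |\VV(\kappa_0+w)-w|\le C.
\end{equation}
With $b_\ell=2^{-1/4}\sqrt\ell$, the averaged solution of (I) is $b_\ell\VV(iz/b_\ell)$. Thus $\bar Y_\ell=b_\ell\VV(\kappa_0+iz/b_\ell)$. Choose $\beta$ with $3\beta+\theta_0/2<\pi/4$ and $\tan3\beta\le1/8$. Then \eqref{eq:V} applies, and statement 1 of Proposition \ref{prop:adm} follows.

\medskip\noindent\textbf{The range of Theorem \ref{th:main}.}
We write $\bar x(u)=x_0(v(u))$. Then $v(0)=0$ and $v'^2=1-B(v)^2$, where
\[
B(v)=\frac{\de\,g(x_0(v))}{\sqrt2\,y_0(v)}=-\frac\de{\sqrt2}\,\frac{\sinh v\cosh^3v}{(\sinh v-e^{i\phi})^2(\sinh v-e^{-i\phi})^2}.
\]
Let $b=\eps b_\ell$, so that $|b|^2\asymp\de\sqrt\al\le\de_0\al$. Let $\sigma=v-\rho_-$ and $\sigma_1=\min\{|\sigma|,1\}$. The singularities of $B$ and $y_0$ in the upper half-plane, other than $\rho_-$, have $|\Re v|\le\sqrt\al$ and $\Im v\ge\pi/2\ge\Im\rho_-+\sqrt\al$. Therefore, in the region
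\begin{equation}\label{eq:region}
-\tfrac34\Im\rho_-<\Im v<\Im\rho_-+\tfrac14\sqrt\al+\tfrac18|\Re\sigma|,
\end{equation}
the explicit formulas give
\begin{equation}\label{eq:B}
|y_0|\asymp\frac{e^{-|\Re v|}}{\sqrt\al+\sigma_1},\qquad |B|\le C\de\,\frac{\sqrt\al+\sigma_1}{\sigma_1^2},\qquad B=\frac{ib^2}{\sigma^2}\Big(1+\OO\Big(\frac\sigma{\sqrt\al}\Big)\Big),
\end{equation}
the last one for $|\sigma|\le c\sqrt\al$.

We compare $v$ with the function $\Phi(w)=\rho_--ib\,\VV\big(i(w-\rho_-)/b\big)$, which solves $\Phi'^2=1+b^4/\sigma^4$ with $\sigma=\Phi-\rho_-$. We consider it in
\[
\Omega=\{-\tfrac12\Im\rho_-<\Im w<\Im\rho_0+\tan3\beta\,|\Re(w-\rho_0)|\},\qquad\rho_0=\rho_--i\kappa_0b .
\]
By \eqref{eq:V}, $|\Phi-w|\le C|b|$ and $|\Phi'|\asymp1+|b/\sigma|^2$. So for small $\de_0$ the set $\Phi(\Omega)$ lies in \eqref{eq:region}. Define $J(w)$ by $J^{-2}=(1-B(\Phi)^2)/\Phi'^2$, with the branch close to $1$. By \eqref{eq:B},
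\begin{equation}\label{eq:J}
|J-1|\le\frac{C|b|^4|\sigma|}{\sqrt\al\,(|b|+|\sigma|)^4}\ \text{ if }|\sigma|\le c\sqrt\al,\qquad |J-1|\le\frac{C\de^2}{\sigma_1^2}\ \text{ otherwise}.
\end{equation}
In particular, $|J-1|\le C\sqrt{\de_0}$. Let $w_0=\OO(b^4)$ be the zero of $\Phi$, and put $\UU(w)=\int_{w_0}^wJ$ and $\rho=\UU(\rho_0)$.

Two points of $\overline\Omega$ can be joined in $\overline\Omega$ by a path at most twice as long as their distance. So $\UU$ differs from the identity by a map with Lipschitz constant $C\sqrt{\de_0}$, and it is a bi-Lipschitz embedding. The upper boundary of $\Omega$ is mapped within an angle $C\sqrt{\de_0}$ of the two rays of slopes $\pm\tan3\beta$ issuing from $\rho$. The lower boundary is mapped into the lower half-plane, because in a strip around the real axis $\UU$ is the composition of $\Phi$ with $\int_0^v(1-B^2)^{-1/2}$, a function which is real on $\RR$ and has derivative close to $1$. Hence $\UU(\Omega)$ contains the set
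\[
0\le\Im u<\Im\rho+\tan2\beta\,|\Re(u-\rho)| .
\]
There $v=\Phi\circ\UU^{-1}$ solves $v'^2=1-B^2$ with $v(0)=0$ and $v'(0)>0$, and we extend it by reflection. Since $|v-\rho_-|$ behaves like $|u-\rho|^{1/3}$ near $\rho$, this point is the unique closest singularity.

To locate $\rho$, we integrate $J-1$ along a path which ends with a segment of length $c$ of the ray $\rho_0-ib\RR_+$. On this ray $\sigma=-ib\zeta$ with $\zeta>0$, and $dw=\zeta^2(1+\zeta^4)^{-1/2}d\sigma$. Then \eqref{eq:J} gives $\rho-\rho_0=\OO(|b|^2/\sqrt\al+\de^2/\sqrt\al)=\OO(\de)$.

For fixed $\al$ we have $B=ib^2\sigma^{-2}(1+B_1\sigma+\OO(\sigma^2))$, where logarithmic differentiation gives
\[
B_1=\sqrt{2/\al}\,\big(e^{i\phi/2}+i\al\cot\phi\,e^{-i\phi/2}\big).
\]
So on the ray $J-1=-B_1\sigma/(1+\zeta^4)+\OO(|\sigma|^2/(1+\zeta^4))$, and on the rest of the path $J-1=\OO(\de^2)$. Therefore
\[
\rho-\rho_0=-B_1b^2\int_0^\infty\frac{\zeta^3\,d\zeta}{(1+\zeta^4)^{3/2}}+\OO(b^3)=-\tfrac12B_1b^2+\OO(\de^{3/2}).
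\]
As $\Im(B_1b^2)=\de/(2\sqrt2)$ and $\kappa_0\Re b=K_\al\sqrt\de$, Proposition \ref{prop:rho} is proved.

We now check admissibility, working in $\Im u\ge0$ by symmetry. Let $m=\eps\zz\asymp\min\{|u-\rho|,1\}$. We have $p=\eps y_0(v)v'$ and $G/p=\sqrt2B/v'$. By \eqref{eq:V} and \eqref{eq:B},
\[
|v'|\asymp1+(|b|/m)^{2/3},\qquad |p|\asymp\eps\,e^{-|\Re v|}\,\frac{1+(|b|/m)^{2/3}}{\sqrt\al+m}.
\]
Moreover, $v$ is bounded on bounded sets and $v'$ is close to $1$ for $|u-\rho|\ge1$. This gives (H1). It also gives (H3), since $\langle z-s\rangle\ge c\zz$ for $z\in\DD^u_M$, and symmetrically in $\DD^s_M$. From $B^2=1-v'^2$ we get $|G/p|\le C$. Since $\sigma_1\ge c\eps$ and $\eps\le\sqrt\al$, \eqref{eq:B} also gives $|G/p|\le C\de\sqrt\al/\eps^2\le C|\ell|$. This is (H2).

For bounded $z$ we have $|\sigma|\le C\eps|\Lambda|=o(\sqrt\al)$. Then \eqref{eq:J} gives $w-\rho_0=\eps z(1+o(1))$, and so $\sigma=-i\eps\bar Y_\ell\,(1+o(1))$. Since $\bar x-x_*=y_*\sigma(1+\OO(\sigma/\sqrt\al))$, statement 2 of Proposition \ref{prop:adm} follows.

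\medskip\noindent\textbf{The first range of Theorem \ref{th:wide}.}
We repeat the argument with $\Phi(w)=w$, and with $i\pi/2-iM\eps/2$, for $M$ large, as the vertex of $\Omega$. The lower boundary of $\Omega$ is now $\Im w=-1/2$. Put $m=\min\{|w-i\pi/2|,1\}\ge cM\eps$. Then $|B|\le C\de/m\le CA/M$ and $J=1+\OO(\de^2/m^2)$. As before, $\UU$ can be inverted in $\DD$, and $|p|\asymp e^{-|\Re v|}/\zz$. This gives (H1)--(H3).

For bounded $z$ we also get $v-i\pi/2=\eps z\,(1+\OO(z^{-2}))$, with a uniform constant. Since $e^{-ix_0(v)}=(\sinh v+i)/(\sinh v-i)$, every limit of $\bar W$ is $\ln(2/r^2)+\OO(r^{-2})$. It solves the averaged equation of (III), which has only one such solution. This proves statement 3.

\medskip\noindent\textbf{The second range of Theorem \ref{th:wide}.}
Here the averaged separatrix is explicit:
\[
e^{-i\bar x}=\frac{S+i}{S-i},\qquad S=\frac{\sinh\gamma u}\gamma,\qquad p=\frac{2\eps S'}{1+S^2},\qquad \frac Gp=-\frac{\de S}{S'} .
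\]
The zeros of $S'$ and of $1+S^2$ lie on the imaginary axis, with $|\Im u|\ge\Im\rho$. Also $S(\rho)=i$ and $S'(\rho)=\de/\sqrt2$. With $m=\eps\zz$, in $\DD$ we have
\[
|S'|\asymp(\de+m)\,e^{\gamma|\Re u|},\qquad|1+S^2|\asymp m(\de+m)\,e^{2\gamma|\Re u|}.
\]
This gives (H1)--(H3). For bounded $z$ we have $S-i=2^{-1/2}\de\eps z\,(1+\OO(1/A))$, which proves statement 4.\qed

\section{The Stokes constants do not vanish: proof of statement 3 of Theorem \ref{th:stokes}}\label{sec:pos}

We consider (I) with $\ell>0$, (II), (III) with $a=0$ and $A>0$, and (IV). Assume that $\Theta=0$. We will show that a certain Borel transform is $\OO((1-s)^{-1})$ as $s\to1$, and then that it is at least $c(1-s)^{-2}$.

\subsection{Parameterization by the flow}

Let $R_1$ be large. The equation
\[
\psi^u=\GG\big[2(nh^u)(z+\psi^u,\tau)\big]
\]
has a solution $\psi^u=\OO(1/z)$ for $z\in\DD^u_{R_1}$, $|\Im\tau|\le1$. Indeed, $nh^u$ and its derivative in $z$ are $\OO(z^{-2})$, so the right-hand side is a contraction in the supremum norm. We define $\psi^s$ in the same way. The functions $X^*=\wt x(z+\psi^*,\tau)$ solve $D^2X=F(X)+G(X)\cos\tau$, and they satisfy
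\begin{equation}\label{eq:X}
X^*=\bar x-G(\bar x)\cos\tau+\OO(p/z).
\end{equation}
For (I) the error is $\OO(z^{-3})$. Indeed, there $G(\bar x)=\OO(z^{-2})$, so the proofs in Section \ref{sec:man} work with $C|z|^{-2}$ in place of $\nu$.

The difference $\psi=\psi^s-\psi^u$ tends to zero as $t\to\infty$, and satisfies
\[
D\psi=\mathfrak c\,\psi+2(n\Delta)(z+\psi^s,\tau),\qquad \mathfrak c=\OO(t^{-2}).
\]
Since $n=\OO(t^2)$, the last term is $\OO(e^{-t}t^{-2})$ by the third statement of Theorem \ref{th:diff}. We repeat the argument of \eqref{eq:kernel}, with $e^{|k|/2}$ in place of $e^{|k|}$ in the norm, integrating the harmonics with $k\le0$ from $-i\infty$. It gives $\psi=\OO(e^{-t})$. So, after increasing $R_1$,
\begin{equation}\label{eq:jump}
X^s-X^u=\OO(e^{-\Re r})\qquad\text{for }\Re r\ge R_1,\quad|\Im r|\le2,\quad|\Im\tau|\le1/2 .
\end{equation}

We write $X$ in terms of a new unknown $V$, as in the table below, where $\bar Y=(3r/\sqrt2)^{1/3}$. Since $D^2=-(\pa_r-i\pa_\tau)^2$, the equation becomes
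\begin{equation}\label{eq:Veq}
(\pa_r-i\pa_\tau)^2V=-\frac\vartheta2\sg_0\sg_1+\sg_0\cos\tau+H,\qquad H=\sum_{j\ge1}(\sff_j+\sg_j\cos\tau)V^j .
\end{equation}
By \eqref{eq:X}, its solutions satisfy $V^*=\vartheta\sg_0\cos\tau+\OO(r^{-q})$. The number $K$ will appear in Section \ref{sec:positivity}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
&X&\sg_j&\sff_j&\vartheta&q&K\\\hline
\text{(I)}&r-V&(j+1)\,\ell\,r^{-j-2}&0&0&2&0\\
\text{(II)}&\bar Y-V&(j+1)\,\bar Y^{-j-2}&0&1&5/3&7/3\\
\text{(III)}&\ln(2/r^2)+V&2A/(j!\,r^2)&2/(j!\,r^2)&0&2&2\\
\text{(IV)}&\ln(\sqrt2/r)+V&\sqrt2/(j!\,r)&0&1&2&17/4
\end{array}
\]
All the coefficients $\sff_j$, $\sg_j$ are nonnegative multiples of negative powers of $r$. The Borel transform of $r^{-\lambda}$ is $s^{\lambda-1}/\Gamma(\lambda)$, so $\hat\sff_j\ge0$ and $\hat\sg_j>0$ for $s>0$.

\subsection{The Borel transform}

The function $V^s$ is defined in the quadrant $\Re r\ge R_1$, $\Im r\ge-2$, and $V^u$ in the quadrant $\Re r\ge R_1$, $\Im r\le2$. Given $s_1\in(0,1)$, we glue them with the Cauchy integral
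\[
I(r,\tau)=\frac{e^{-s_1r}}{2\pi i\,r^2}\int_{R_1}^\infty\frac{e^{s_1r'}r'^2\,(V^s-V^u)(r',\tau)}{r'-r}\,dr' .
\]
Let $R_2=R_1+2$. By \eqref{eq:jump}, deforming the path when $r$ is close to it, $I$ and its first two derivatives are $\OO(e^{-s_1\Re r}|r|^{-2})$ for $\Re r\ge R_2$, $|\Im\tau|\le1/4$. The jump of $I$ across the real axis is $V^s-V^u$. So the function $V$, equal to $V^s-I$ for $\Im r>0$ and to $V^u-I$ for $\Im r<0$, is analytic in the half-plane $\Re r\geq R_2$. It solves \eqref{eq:Veq} up to an analytic error $\OO(e^{-s_1\Re r}|r|^{-2})$.

Since $U=V-\vartheta\sg_0\cos\tau$ is $\OO(|r|^{-q})$ with $q>1$, it is the Laplace transform of
\[
\hat U(s,\tau)=\frac1{2\pi i}\int_{R_2-i\infty}^{R_2+i\infty}U(r,\tau)e^{rs}\,dr .
\]
Moving the line to $\Re r=R_2+1/s$, we get $|\hat U^{[k]}(s)|\le C_{s_1}e^{-|k|/4}s^{q-1}e^{R_2s}$. Put $\hat V=\vartheta\hat\sg_0\cos\tau+\hat U$.

For $s<s_1$, the contribution of $I$ to the integral can be pushed onto the two sides of $[R_2,\infty)$. It equals
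\[
-\frac1{2\pi i}\int_{R_2}^\infty(V^s-V^u)\,e^{rs}\,dr .
\]
So $\hat V$ does not depend on $s_1$ on $(0,s_1)$, and it defines a function on $(0,1)$. By \eqref{eq:jump},
\begin{equation}\label{eq:upper}
\hat V^{[1]}(s)=\OO\big((1-s)^{-1}\big)\qquad\text{as }s\to1 .
\end{equation}

The inverse Laplace transform of the error in \eqref{eq:Veq} vanishes for $s<s_1$. Products become convolutions, and the series for $\hat H$ converges in $L^1(e^{-rs}ds)$, with summable harmonics, for large real $r$. Therefore, on $(0,1)$,
\begin{align}
(k-s)^2\,\hat V^{[k]}&=\tfrac12\hat\sg_0\,\mathbf 1_{|k|=1}+\hat H^{[k]},\qquad k\ne0,\label{eq:Bk}\\
s^2\,\hat V^{[0]}&=\tfrac12\hat\sg_1*\big(\hat V^{[1]}+\hat V^{[-1]}-\vartheta\hat\sg_0\big)+\hat H_2^{[0]},\label{eq:B0}
\end{align}
where $H_2=H-\sg_1V\cos\tau$. The only negative term is the one with $\vartheta$. It is absorbed by the first harmonics, because by \eqref{eq:Bk}
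\begin{multline}\label{eq:absorb}
\hat V^{[1]}+\hat V^{[-1]}-\vartheta\hat\sg_0=\Big(\frac1{2(1-s)^2}+\frac1{2(1+s)^2}-\vartheta\Big)\hat\sg_0\\
+\frac{\hat H^{[1]}}{(1-s)^2}+\frac{\hat H^{[-1]}}{(1+s)^2},
\end{multline}
and the first term on the right is nonnegative by convexity.

\subsection{Positivity}\label{sec:positivity}

\begin{lemma}\label{lem:pos}
For all $k$, we have $\hat V^{[k]}\ge0$ on $(0,1)$.
\end{lemma}

\begin{proof}
For $\zeta\in\CC$, let $[\zeta]$ be the distance from $\zeta$ to $[0,\infty)$. This function is subadditive and positively homogeneous, and $[\zeta\zeta']\le[\zeta]|\zeta'|+|\zeta|[\zeta']$. Fix $s_0\in(0,1)$. For large real $r$, put
\[
Q_k(r)=\int_0^{s_0}e^{-rs}\big[\hat V^{[k]}(s)\big]\,ds,\qquad Q=\sum_kQ_k,\qquad N(r)=\sum_k\int_0^{s_0}e^{-rs}\big|\hat V^{[k]}(s)\big|\,ds .
\]
The bound on $\hat U$ gives $N\le\vartheta\sg_0+\OO(r^{-q})$ and $Q_0=\OO(r^{-q})$.

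The analogue of $Q$ for the $j$-th convolution power of $\hat V$ is at most $jN^{j-1}Q$. So the analogue of $Q$ for $\hat H$ is at most
\[
\sum_{j\ge1}j(\sff_j+\sg_j)N^{j-1}Q=\big(\sg_1+\OO(r^{-2})\big)Q .
\]
For $\hat H_2$ it is at most $(\sff_1+2\sg_2N+o(r^{-2}))Q$. Since $\sg_1=\OO(1/r)$, equation \eqref{eq:Bk} gives $Q-Q_0\le CQ/r$, that is, $Q=(1+\OO(1/r))Q_0$. Next, $Q_0''$ is the transform of $s^2[\hat V^{[0]}]$. So \eqref{eq:B0} and \eqref{eq:absorb} give
\begin{equation}\label{eq:fuchs}
Q_0''\le\Big(\frac{\sg_1^2}{2(1-s_0)^2}+\sff_1+2\sg_2N+o(r^{-2})\Big)Q_0 .
\end{equation}

Take first $s_0=1/3$. Then the bracket is at most $(K+o(1))r^{-2}$, with $K$ as in the table. For instance, for (II) we have $\bar Y^6=9r^2/2$ and $K=(\frac92+6)\cdot\frac29=\frac73$. In all four cases $K<q(q+1)$. Choose $K'$ between these two numbers, and $r_0$ so large that $Q_0''\le K'r^{-2}Q_0$ for $r\ge r_0$. The number $S=\sup_{r\ge r_0}r^qQ_0$ is finite, and
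\[
Q_0(r)=\int_r^\infty(r'-r)\,Q_0''(r')\,dr'\le\frac{K'}{q(q+1)}\,S\,r^{-q}.
\]
Hence $S=0$ and $Q=0$. This proves the claim on $(0,1/3)$.

Now take any $s_0\in(1/3,1)$. Since $[\hat V^{[0]}]$ vanishes on $(0,1/3)$, we have $Q_0\le9Q_0''$. By \eqref{eq:fuchs}, $Q_0\le Cr^{-2}Q_0$. So again $Q_0=Q=0$ for large $r$.
\end{proof}

By Lemma \ref{lem:pos}, all the harmonics of $\hat H$ are nonnegative. Then \eqref{eq:Bk} gives
\[
\hat V^{[1]}(s)\ge\frac{\hat\sg_0(s)}{2(1-s)^2},\qquad 0<s<1 .
\]
As $\hat\sg_0(1)>0$, this contradicts \eqref{eq:upper}. Therefore $\Theta\ne0$ in the four cases, which completes the proof of Theorem \ref{th:stokes}.\qed

\begin{thebibliography}{BFGS12}

\bibitem[Bal06]{Bal06} I.~Baldom\'a. The inner equation for one and a half degrees of freedom rapidly forced Hamiltonian systems. \emph{Nonlinearity}, 19:1415--1445, 2006.

\bibitem[BCGG23]{BCGG} I.~Baldom\'a, M.~J. Capi\'nski, M.~Giralt, and M.~Guardia. Breakdown of homoclinic orbits to $L_3$: nonvanishing of the Stokes constant. arXiv:2312.13138.

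\bibitem[BCGS22]{BCGS} I.~Baldom\'a, M.~J. Capi\'nski, M.~Guardia, and T.~M. Seara. Breakdown of heteroclinic connections in the analytic Hopf-zero singularity: rigorous computation of the Stokes constant. arXiv:2206.13840.

\bibitem[BFGS12]{BFGS12} I.~Baldom\'a, E.~Fontich, M.~Guardia, and T.~M. Seara. Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results. \emph{J. Differential Equations}, 253:3304--3439, 2012.

\bibitem[DS92]{DS92} A.~Delshams and T.~M. Seara. An asymptotic expression for the splitting of separatrices of the rapidly forced pendulum. \emph{Comm. Math. Phys.}, 150:433--463, 1992.

\bibitem[Gel97]{Gel97} V.~G. Gelfreich. Reference systems for splittings of separatrices. \emph{Nonlinearity}, 10:175--193, 1997.

\bibitem[GS01]{GeS01} V.~Gelfreich and D.~Sauzin. Borel summation and splitting of separatrices for the H\'enon map. \emph{Ann. Inst. Fourier}, 51:513--567, 2001.

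\bibitem[GOS10]{GOS10} M.~Guardia, C.~Oliv\'e, and T.~M. Seara. Exponentially small splitting for the pendulum: a classical problem revisited. \emph{J. Nonlinear Sci.}, 20:595--685, 2010.

\bibitem[GS11]{GuS} M.~Guardia and T.~M. Seara. Exponentially and non-exponentially small splitting of separatrices for the pendulum with a fast meromorphic perturbation. arXiv:1107.6042.

\bibitem[Gul26]{Gul26} A.~Gulkanov. Asymptotics of separatrix splitting in Gallavotti's problem. arXiv:2611.40132.

\bibitem[Laz84]{Laz84} V.~F. Lazutkin. Splitting of separatrices for the Chirikov standard map. VINITI preprint, 1984.

\bibitem[LMS03]{LMS03} P.~Lochak, J.-P. Marco, and D.~Sauzin. On the splitting of invariant manifolds in multidimensional near-integrable Hamiltonian systems. \emph{Mem. Amer. Math. Soc.}, 163(775), 2003.

\bibitem[OSS03]{OSS03} C.~Oliv\'e, D.~Sauzin, and T.~M. Seara. Resurgence in a Hamilton--Jacobi equation. \emph{Ann. Inst. Fourier}, 53:1185--1235, 2003.

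\bibitem[Sau01]{Sau01} D.~Sauzin. A new method for measuring the splitting of invariant manifolds. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 34, 2001.

\bibitem[Tre97]{Tre97} D.~Treschev. Separatrix splitting for a pendulum with rapidly oscillating suspension point. \emph{Russ. J. Math. Phys.}, 5:63--98, 1997.

\end{thebibliography}
\end{document}
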